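\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\un}{\mathrm{u}}
\newcommand{\set}{\mathrm{set}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\dCat}{{\dagger}\mathrm{Cat}}
\newcommand{\PCat}{\mathrm{PCat}}
\newcommand{\PCatst}{\mathrm{PCat}^{\mathrm{st}}_\infty}
\newcommand{\Catp}{\mathrm{Cat}^{\mathrm{p}}_\infty}
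\newcommand{\Modf}{\mathrm{Mod}^{\mathrm{f}}}
\newcommand{\Spf}{\mathrm{Sp}^{\mathrm{f}}}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pn}{Pn}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Topological and spectral dagger categories\\ via forms and positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Stehouwer and Steinebrunner identified dagger categories with anti-involutive categories carrying a positivity notion, and Akasaka extended this to $\infty$-categories. The extension sees the dagger only through homotopy fixed points. It therefore forgets the homotopy types of the unitary groups and of the spaces of self-adjoint morphisms. We prove a version that retains both: the homotopy theory of topological dagger categories is equivalent to that of anti-involutive $\infty$-categories with a presheaf of forms and a space of positive forms. Akasaka's equivalence is a localization of this one, and all flagged dagger $\infty$-categories, univalent or not, acquire strict models. We also prove a stable version, which identifies spectral dagger categories with Poincar\'e $\infty$-categories carrying a positivity notion. As a consequence, idempotent complete Poincar\'e $\infty$-categories are exactly spectral dagger categories up to Morita equivalence.
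\end{abstract}

\tableofcontents

\section{Topological dagger categories}

The dagger categories of operator theory and field theory come with a topology on their morphisms. Each of them therefore has three kinds of interesting spaces: the spaces of all morphisms, of self-adjoint morphisms, and of unitaries. This paper gives an equivalence-invariant description of dagger categories that accounts for all three.

Recall that a dagger on a category $\cD$ is a contravariant involution $f\mapsto f^\dagger$ fixing every object. In the absence of a topology, the invariant description is due to Stehouwer and Steinebrunner. They weaken the dagger to an anti-involution $d\colon\cC^\op\to\cC$, which may move objects. They then record a \emph{positivity notion}: a non-empty set of Hermitian isomorphisms $x\cong dx$ for each object $x$, stable under transport along isomorphisms.

\begin{thm}[{\cite{SS}}]\label{thm:SS}
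The $2$-category $\dCat$ of dagger categories is biequivalent to the $2$-category $\PCat$ of anti-involutive categories with a positivity notion.
\end{thm}

Ferrer et al.\ \cite{FHJ} turned this into a definition. A \emph{flagged dagger $\infty$-category} is an anti-involutive $\infty$-category $\cC$ with a map of spaces $P\to(\iota\cC)^{hC_2}$ that reaches every object of the core $\iota\cC$. It is \emph{univalent}, or simply a \emph{dagger $\infty$-category}, if this map is an inclusion of components.

\begin{thm}[{\cite{Aka1,Aka2,Aka3}}]\label{thm:Aka}
Simplicial dagger categories carry a model structure that presents the $\infty$-category of dagger $\infty$-categories.
\end{thm}

The weak equivalences in Theorem \ref{thm:Aka} are coarse enough to lose the distinction between definite and indefinite inner products. Consider pairs $(H,J)$ of a separable infinite-dimensional complex Hilbert space and an invertible self-adjoint operator. As morphisms take the invertible bounded operators, with the norm topology and $f^\dagger=J^{-1}f^*J'$. All morphism spaces are contractible by Kuiper's theorem \cite{Kuiper}. So this dagger category and its full subcategory on the pairs with $J>0$ both give the terminal dagger $\infty$-category. The signature survives only in the path components of the space of \emph{strictly} self-adjoint automorphisms. Unitaries carry further information. For finite-dimensional Hilbert spaces and all linear maps, the spaces of morphisms and of self-adjoint morphisms are contractible, but the groups $U(n)$ are not.

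Let $\dCat_\Delta$ be the category of small simplicially enriched dagger categories. For $\cD\in\dCat_\Delta$ write $\cD^\sa(x)\subset\cD(x,x)$ for the simplicial set of those $f$ with $f^\dagger=f$, and $\cD^\un\subset\cD$ for the simplicial groupoid of those $f$ with $f^\dagger=f^{-1}$.

\begin{defn}\label{defn:W}
A dagger functor $F\colon\cD\to\cD'$ is a \emph{weak dagger equivalence} if it induces weak homotopy equivalences on all $\cD(x,y)$, $\cD^\sa(x)$ and $\cD^\un(x,y)$, and every object of $\cD'$ is unitarily isomorphic to one in its image.
\end{defn}

For ordinary dagger categories these are the usual dagger equivalences. On the invariant side, being Hermitian and being positive both have to become structure. A \emph{category with forms} is an anti-involutive $\infty$-category with a presheaf $Q$ and a natural map $Q(x)\to\Map(x,dx)^{hC_2}$. A \emph{positivity structure} on it is a space $P$ with a map to the space of non-degenerate forms that reaches every object. These triples $(\cC,Q,P)$ form an $\infty$-category $\PCat_\infty$ (Definition \ref{defn:pos}). Our main theorem says that all of them occur, and that they are a complete invariant.

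\begin{thm}\label{thm:main}
The functor $\T(\cD)=(\cD,\cD^\sa,B\cD^\un)$ induces an equivalence
\[
\dCat_\Delta[\{\text{weak dagger equivalences}\}^{-1}]\simeq\PCat_\infty
\]
of $\infty$-categories over $\Cat_\infty$. The same holds for topological dagger categories.
\end{thm}

On ordinary dagger categories $\T$ is the functor of Theorem \ref{thm:SS}. One may also discard $Q$, or replace $P$ by its image, or both (Corollary \ref{cor:three}). Doing both gives back the equivalence of homotopy theories in Theorem \ref{thm:Aka}. Discarding only $Q$ removes the univalence hypothesis from that equivalence. This matters because the motivating flagged example in \cite{FHJ} is the bordism category.

Over the sphere spectrum, the role of categories with forms is played by the Poincar\'e $\infty$-categories of Hermitian K-theory \cite{CDH}. Let $\dCat_\Sp$ be the category of small dagger categories enriched in orthogonal spectra. The dagger makes each $\cD(x,x)$ a genuine $C_2$-spectrum. Call a dagger functor \emph{genuinely fully faithful} if it is a stable equivalence on each $\cD(x,y)$ and a genuine $C_2$-equivalence on each $\cD(x,x)$. Call $F\colon\cD\to\cD'$ \emph{unitarily surjective} if for each $y\in\cD'$ there is an isomorphism $f\colon Fx\to y$ in $\pi_0\cD'$ with $f^\dagger f=1$ in $\pi_0^{C_2}\cD'(Fx,Fx)$.

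\begin{thm}\label{thm:stable}
The localization of $\dCat_\Sp$ at the genuinely fully faithful, unitarily surjective functors is the $\infty$-category $\PCatst$ of Poincar\'e $\infty$-categories equipped with a generating set of equivalence classes of Poincar\'e objects.
\end{thm}

Categories with forms are not new. They are the $\infty$-categories with genuine duality of Heine, Spitzweck and Verdugo \cite{HSV1}, who relate them to Poincar\'e $\infty$-categories in \cite{HSV2}; Schlichting's form categories \cite{Schlichting} are a linear relative. The higher-dimensional theory of \cite{FHJ,Aka4} is based on homotopy fixed points, and we do not treat higher dimensions here. Akasaka \cite{Aka3} models flagged dagger $\infty$-categories by Segal spaces whose \emph{space} of objects is $P$. Our models have a set of objects, and $P$ is carried by the strict unitaries. For a single object, the model structure on ring spectra with anti-involution appears in \cite{DMPR}, and their Poincar\'e structures are studied in \cite[Section 3]{CDH}.

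Like Haugseng \cite{Haugseng}, we first fix the set of objects and then let it vary. For fixed objects we use the rigidification theorem of Badzioch and Bergner \cite{Badzioch,Bergner} and an argument familiar from Elmendorf's theorem \cite{Elmendorf}. The decisive step in both theorems is to show that a free strict dagger category is also free in the coherent sense. This comes down to listing its self-adjoint words.

One consequence of Theorem \ref{thm:stable} is a Hermitian analogue of the description of stable $\infty$-categories by Blumberg, Gepner and Tabuada \cite{BGT}.

\begin{thm}\label{thm:morita}
The $\infty$-category of idempotent complete Poincar\'e $\infty$-categories is the localization of $\dCat_\Sp$ at the genuinely fully faithful dagger functors that are Morita equivalences of the underlying spectral categories.
\end{thm}

Throughout, $\cS$ is the $\infty$-category of spaces, and a map of spaces is surjective if it is so on $\pi_0$. A functor is a \emph{localization} if its target is obtained from its source by universally inverting the morphisms that it sends to equivalences.

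\section{Categories with forms}

In this section we define $\PCat_\infty$ and construct $\T$. We regard $\infty$-categories as complete Segal spaces. Reversing ordinals defines a $C_2$-action on the $\infty$-category of simplicial spaces, which restricts to $\cC\mapsto\cC^\op$. An \emph{anti-involution} is a homotopy fixed point structure for this action, and a morphism of homotopy fixed points is called \emph{involutive}.

For a simplicial space $X$ let $\Tw(X)_n=X([n]\star[n]^\op)$. The ordinal $[n]\star[n]^\op$ is canonically its own opposite. Hence an anti-involution on $X$ gives a $C_2$-action on $\Tw(X)$, and the projection to $X\times X^\op$ is equivariant for an action exchanging the factors. For an $\infty$-category $\cC$ this projection is the right fibration classified by the mapping spaces \cite[Section 5.2.1]{HA}. Its homotopy fixed points form a right fibration
\[
\Tw(\cC)^{hC_2}\longrightarrow\cC,\qquad\text{classified by}\quad \Sym(x)=\cC(x,dx)^{hC_2}.
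\]
The identity arrows give an equivariant inclusion $\iota\cC\subset\iota\Tw(\cC)$. It identifies $(\iota\cC)^{hC_2}$ with the components of $\iota\Tw(\cC)^{hC_2}$ on which $x\to dx$ is an equivalence.

\begin{defn}[{cf.\ \cite{HSV1}}]
A \emph{category with forms} is a small anti-involutive $\infty$-category $\cC$ with a map of presheaves $Q\to\Sym$, or equivalently with a right fibration $\cH\to\Tw(\cC)^{hC_2}$. A morphism is an involutive functor together with a functor $\cH\to\cH'$ covering it. The space of \emph{non-degenerate forms} $\Pn(\cC,Q)\subset\iota\cH$ is the preimage of $(\iota\cC)^{hC_2}$.
\end{defn}

\begin{defn}\label{defn:pos}
A \emph{positivity structure} on $(\cC,Q)$ is a map of spaces $P\to\Pn(\cC,Q)$ such that $P\to\iota\cC$ is surjective. It is a \emph{positivity notion} if it is an inclusion of components. We write $\PCat_\infty$ for the full subcategory of the comma $\infty$-category $\cS\downarrow\Pn$ on the positivity structures.
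\end{defn}

Two points $(x,q)$ and $(y,q')$ of $\Pn(\cC,Q)$ lie in the same component exactly if $q\simeq f^*q'$ for an equivalence $f\colon x\to y$. So a positivity notion consists of non-empty sets $P_x\subset\pi_0Q(x)$ of non-degenerate forms, closed under pullback along equivalences.

\begin{ex}\label{ex:special}
The full subcategory of $\PCat_\infty$ on which $Q\to\Sym$ is an equivalence is the $\infty$-category of flagged dagger $\infty$-categories. If $P$ is moreover a positivity notion we get the dagger $\infty$-categories. If in addition $\cC$ is an ordinary category we get $\PCat$, with its invertible $2$-morphisms.
\end{ex}

Let $\cD\in\dCat_\Delta$. Its nerve $\mathrm{N}\cD$ is a Segal space with a strict anti-involution, and we let $\cC$ be its completion. Consider the \emph{strict} fixed points $E=\Tw(\mathrm{N}\cD)^{C_2}$. An element of $E_n$ is a string
\[
x_0\xrightarrow{f_1}\cdots\xrightarrow{f_n}x_n\xrightarrow{\;q\;}x_n\xrightarrow{f_n^\dagger}\cdots\xrightarrow{f_1^\dagger}x_0,\qquad q=q^\dagger.
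\]
Thus $E\to\mathrm{N}\cD$ is the right fibration of Segal spaces associated with the presheaf $\cD^\sa$, on which morphisms act by $f^*q=f^\dagger qf$. Its completion $\cH\to\cC$ is the right fibration classified by the same presheaf \cite{BdB}. The strings with all $f_i$ unitary and $q=\id$ form a simplicial subobject $\mathrm{N}\cD^\un\subset E$.

\begin{defn}\label{defn:T}
We define $\T(\cD)\in\PCat_\infty$ by completing the natural maps
\[
\mathrm{N}\cD^\un\longrightarrow E\longrightarrow\Tw(\mathrm{N}\cD)^{hC_2}\longrightarrow\Tw(\cC)^{hC_2}
\]
to $B\cD^\un\to\cH\to\Tw(\cC)^{hC_2}$. The first of these sends $x$ to $(x,\id_x)$, so it is a positivity structure.
\end{defn}

\begin{lem}\label{lem:W}
The functor $\T$ inverts exactly the weak dagger equivalences.
\end{lem}
\begin{proof}
A morphism of $\PCat_\infty$ is an equivalence exactly if it is one on $\cC$, on each $Q(x)$, and on $P$. A functor of simplicial groupoids is an equivalence on classifying spaces exactly if it is essentially surjective and a weak equivalence on morphism spaces. These are the conditions of Definition \ref{defn:W}.
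\end{proof}

\begin{rem}\label{rem:top}
The singular complex and geometric realization (in compactly generated spaces) preserve finite limits. They therefore preserve dagger categories and commute with $(-)^\sa$ and $(-)^\un$. The unit and counit are weak dagger equivalences, so the simplicial and topological versions of Theorem \ref{thm:main} are equivalent.
\end{rem}

\section{Changing the set of objects}

A dagger category has a set of objects, and its image under $\T$ does not. We now show that this difference disappears after localization. The argument is used for both main theorems, so we state it abstractly.

Let $P\colon\cP\to\cS$ be a functor. Write $\cP^\set$ for the $\infty$-category of pairs consisting of an object $Y\in\cP$ and a surjection $S\to P(Y)$ from a set. Write $\cP_S$ for the fibre of $\cP^\set\to\Set$ over $S$. We need two facts about localizations.
\begin{itemize}
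\item[(L1)] A functor $\cA\to\mathcal{B}$ is a localization if for all $n\geq0$ the $\infty$-category of lifts of each $[n]\to\mathcal{B}$ is weakly contractible \cite[Lemma 1.3.6]{Hinich}, \cite[Theorem 3.8]{MG}.
\item[(L2)] Suppose that the fibres of a cartesian fibration have weak equivalences, preserved by the pullback functors. Inverting them yields a cartesian fibration whose fibres are the localized fibres and whose pullback functors are the induced ones \cite[Proposition 2.1.4]{Hinich}.
\end{itemize}

\begin{lem}\label{lem:objects}
Let $\T\colon\cA\to\cP^\set$ be a functor over $\Set$ such that:
\begin{enumerate}
\item both sides are cartesian fibrations over $\Set$, and $\T$ preserves cartesian morphisms;
\item each $\T_S\colon\cA_S\to\cP_S$ is a localization;
\item $\cA$ has a class of ``fibrant'' objects, stable under pullback, whose images exhaust each $\cP_S$ up to equivalence, and for fibrant $\cD$ the functor $(\cA_S)_{/\cD}\to(\cP_S)_{/\T\cD}$ is essentially surjective.
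\end{enumerate}
Then $\cA\to\cP$ is a localization, and so is its composite with any localization $\cP\to\cP'$.
\end{lem}
\begin{proof}
Call a functor surjective on arrows if it is essentially surjective on $\Fun([1],-)$. A localization that is surjective on arrows, followed by any localization, is a localization, because every arrow inverted in the second step comes from the source of the first. It thus suffices to show that $\cA\to\cP^\set$ and $\cP^\set\to\cP$ are localizations that are surjective on arrows.

The first is a localization by (1), (2) and (L2). By (3), any arrow of $\cP^\set$ has target $\T\cD$ with $\cD$ fibrant, up to equivalence. It factors as an arrow $Y\to\T(g^*\cD)$ in a fibre, followed by the image of a cartesian arrow $g^*\cD\to\cD$. The first factor lifts to $\cA$ by (3).

For the second, fix $Y_\bullet\colon[n]\to\cP$. Its lifts form the full subcategory of $\Fun([n],\cS)_{/P(Y_\bullet)}$ on the levelwise surjections from diagrams of sets. This subcategory is non-empty: choose surjections $R_i\to P(Y_i)$ from sets and take the free diagram $S_i=\coprod_{j\leq i}R_j$. It has binary coproducts, and is therefore weakly contractible. Now (L1) applies, and the case $n=1$ gives surjectivity on arrows.
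\end{proof}

\section{Free dagger categories}

In this section we prove Theorem \ref{thm:main} by applying Lemma \ref{lem:objects} to $\cP=\PCat_\infty$. Fix a set $S$. An object $Y=(\cC,Q,P)$ of $\cP_S$ has the \emph{evaluations}
\[
\cC(s,t),\qquad Q(s),\qquad P(s,t)\qquad(s,t\in S),
\]
where $P(s,t)$ is the space of paths. Together they detect equivalences in $\cP_S$. For $Y=\T\cD$ they are $\cD(s,t)$, $\cD^\sa(s)$ and $\cD^\un(s,t)$.

Let $\Cat_S$ be the $\infty$-category of $\infty$-categories with a surjection $S\to\iota\cC$. Its sifted colimits are computed in $\Cat_\infty$. It is equivalent to the $\infty$-category of Segal spaces with $X_0=S$ \cite{GH}. Since the Segal condition then involves only finite products, the functors $\cC\mapsto\cC(s,t)$ preserve sifted colimits.

\begin{lem}\label{lem:presheaves}
Let $(\cC_i)_{i\in I}$ be a sifted diagram in $\Cat_S$ with colimit cocone $f_i\colon\cC_i\to\cC$. Let $M_i$ be presheaves on the $\cC_i$ with coherent maps $M_i\to\alpha^*M_j$ for $\alpha\colon i\to j$. Then $\colim_iM_i(s)\to(\colim_if_{i!}M_i)(s)$ is an equivalence for all $s\in S$.
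\end{lem}
\begin{proof}
Colimits of such families $M$ are formed pointwise, and both sides preserve them. The functors $M\mapsto M_i(t)$ detect equivalences, so the families corepresenting them generate under colimits. These families are $M_j=\Map_I(i,j)\times\cC_j(-,t)$. For them the map in question is $\colim_{j\in I_{i/}}\cC_j(s,t)\to\cC(s,t)$. It is an equivalence because $I_{i/}\to I$ is cofinal.
\end{proof}

\begin{lem}\label{lem:sifted}
The $\infty$-category $\cP_S$ has sifted colimits, and the evaluations preserve them.
\end{lem}
\begin{proof}
Colimits of anti-involutive $\infty$-categories are computed in $\Cat_\infty$. Given a sifted diagram $(\cC_i,Q_i,P_i)$, put $\cC=\colim\cC_i$, $Q=\colim f_{i!}Q_i$ and $P=\colim P_i$. With the induced maps $Q\to\Sym$ and $P\to\Pn(\cC,Q)$, this triple has the universal property of the colimit. The claim for $\cC(s,t)$ and $P(s,t)$ is the statement about $\Cat_S$ above, and the claim for $Q(s)$ is Lemma \ref{lem:presheaves}.
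\end{proof}

We now identify the objects corepresenting the evaluations. A \emph{marked graph} $\Gamma$ has vertex set $S$ and finitely many directed edges of three kinds: plain edges $a$, self-adjoint loops $b$, and unitary edges $u$. Let $\Fr\Gamma$ be the dagger category generated by $\Gamma$ subject to $b^\dagger=b$ and $u^\dagger=u^{-1}$. Its morphisms are the composable words in the letters $a,a^\dagger,b,u,u^{-1}$ that are reduced, meaning that they contain no $uu^{-1}$ or $u^{-1}u$.

\begin{lem}\label{lem:words}
The unitaries of $\Fr\Gamma$ form the free groupoid on the unitary edges, and they act freely on morphisms by postcomposition. Each self-adjoint morphism has exactly one of the following two forms:
\begin{enumerate}
\item $w^\dagger bw$, for a unique self-adjoint loop $b$ and a unique morphism $w$;
\item $w^\dagger w$, for a morphism $w$ that is unique up to postcomposition with a unitary.
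\end{enumerate}
\end{lem}
\begin{proof}
The number of letters other than $u^{\pm1}$ is additive under composition, so it vanishes for an invertible word. Every morphism is uniquely $vw$, where $v$ is a word in the $u^{\pm1}$ and $w$ does not have such a letter at its left end. This proves the first sentence and gives representatives $w$ for the orbits.

The adjoint of a reduced word is reduced, so a self-adjoint word agrees with its adjoint letter by letter. If its length is odd, the middle letter is self-adjoint and the word is $w^\dagger bw$. Conversely this word is reduced for every reduced $w$. If its length is even, the word is $w^\dagger w$. This is reduced precisely when $w$ is one of the orbit representatives.
\end{proof}

\begin{lem}\label{lem:free}
For $Y=(\cC',Q',P')\in\cP_S$, evaluation on the edges is an equivalence
\[
\Map_{\cP_S}(\T\Fr\Gamma,Y)\xrightarrow{\ \simeq\ }\prod_{a\colon s\to t}\cC'(s,t)\times\prod_{b\colon s\to s}Q'(s)\times\prod_{u\colon s\to t}P'(s,t).
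\]
\end{lem}
\begin{proof}
Write $\T\Fr\Gamma=(\Fr\Gamma,Q,P)$. Suppose first that $Q'=\Sym$. Give $S$, $P$ and $P'$ the trivial anti-involution. A morphism is then a map $P\to P'$ under $S$, together with an involutive extension of $P\to P'\to\cC'$ along $P\to\Fr\Gamma$. By Lemma \ref{lem:words}, $P$ is the homotopy type of the graph of unitary edges. So the first datum is a point of $\prod_uP'(s,t)$.

Let $\Gamma_0\subset\Gamma$ consist of the other edges. The square
\[
\begin{tikzcd}
S\ar[r]\ar[d]&\Fr\Gamma_0\ar[d]\\
P\ar[r]&\Fr\Gamma
\end{tikzcd}
\]
is a pushout of anti-involutive $\infty$-categories. Indeed, this can be checked in $\Cat_\infty$. If we model $P$ by the free groupoid, the square is a strict pushout of simplicial categories. Its top map freely adjoins arrows, so it is a cofibration in Bergner's model structure, which is left proper \cite[Proposition A.3.2.4]{HTT}.

The second datum is therefore an involutive functor $\Fr\Gamma_0\to\cC'$ under $S$. The category $\Fr\Gamma_0$ is the free $\infty$-category on the edges $a,a^\dagger,b$. Restriction to these edges is thus an equivariant equivalence
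\[
\Map_{\Cat_S}(\Fr\Gamma_0,\cC')\simeq\prod_a\bigl(\cC'(s,t)\times\cC'(t,s)\bigr)\times\prod_b\cC'(s,s),
\]
where $C_2$ exchanges the two factors belonging to $a$. The homotopy fixed points are $\prod_a\cC'(s,t)\times\prod_b\Sym(s)$, as required.

For general $Y$, let $Y'=(\cC',\Sym,P')$. It remains to compare the fibres of the maps induced by $Y\to Y'$ on the two sides. On the left, the fibre over a morphism $\T\Fr\Gamma\to Y'$ is the space of lifts in
\[
\begin{tikzcd}
P\ar[r]\ar[d]&\cH'\ar[d]\\
\cH\ar[r]\ar[ur,dashed]&\Tw(\cC')^{hC_2}.
\end{tikzcd}
\]
Let $\Gamma^\sa$ be the set of self-adjoint loops, and let $t_b$ be the vertex of $b$. The functor $P\sqcup\Gamma^\sa\to\cH$ induces the map of presheaves
\[
\colim_{t\in P}\Fr\Gamma(-,t)\ \sqcup\ \coprod_b\Fr\Gamma(-,t_b)\longrightarrow Q
\]
given by $w\mapsto w^\dagger w$ and $w\mapsto w^\dagger bw$. The unitaries act freely, so the colimit is the set of orbits, and the map is an equivalence by Lemma \ref{lem:words}. This says that $P\sqcup\Gamma^\sa\to\cH$ is cofinal, hence left orthogonal to right fibrations. A lift in the square is therefore the same as a lift over $\Gamma^\sa$. Such lifts form the fibre of $\prod_bQ'(t_b)\to\prod_b\Sym(t_b)$, which is the fibre on the right.
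\end{proof}

Call $\cD\in\dCat_\Delta$ \emph{fibrant} if all $\cD(s,t)$, $\cD^\sa(s)$ and $\cD^\un(s,t)$ are Kan complexes. Applying $\mathrm{Ex}^\infty$ to the morphism spaces gives a fibrant replacement, because $\mathrm{Ex}^\infty$ preserves finite limits.

\begin{lem}\label{lem:fixed}
The functor $\T_S\colon(\dCat_\Delta)_S\to\cP_S$ is a localization. For fibrant $\cD$, every morphism $Y\to\T\cD$ is equivalent to the image of some $\cD'\to\cD$.
\end{lem}
\begin{proof}
Let $\dCat_S$ be the ordinary category of dagger categories with object set $S$ and dagger functors fixing $S$. Then $(\dCat_\Delta)_S$ is its category of simplicial objects. Let $\cF\subset\dCat_S$ be the full subcategory on the $\Fr\Gamma$. By Lemma \ref{lem:free}, the restriction of $\T$ to $\cF$ is fully faithful and preserves finite coproducts. By Lemma \ref{lem:sifted} its image consists of compact projective objects, and these detect equivalences. Hence $Y\mapsto\Map(\T(-),Y)$ is an equivalence
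\[
\cP_S\simeq\Fun^\times(\cF^\op,\cS)
\]
onto the functors preserving finite products \cite[Proposition 5.5.8.22]{HTT}.

Put $\cM=\Fun^\times(\cF^\op,\Set)$. The simplicial objects in $\cM$ have a model structure with pointwise weak equivalences and fibrations, and it presents $\Fun^\times(\cF^\op,\cS)$ \cite[Proposition 5.5.9.1, Corollary 5.5.9.3]{HTT}. Define $R\colon\dCat_S\to\cM$ by $R\cD=\Hom(-,\cD)$, and extend it degreewise to simplicial objects.

We claim that $\T_S$ corresponds to $R$. For discrete $\cD$ this is Lemma \ref{lem:free}. In general, the diagram of simplicial spaces $\mathrm{N}\cD^\un\to E\to\Tw(\mathrm{N}\cD)$, along with $\mathrm{N}\cD$ itself, is the colimit over $\Delta^\op$ of the corresponding diagrams for the $\cD_n$. This gives a natural map $\colim_n\T\cD_n\to\T\cD$. It is an equivalence by Lemma \ref{lem:sifted}, and the claim follows.

The functor $R$ has a left adjoint $L$, which sends the functor represented by $\Fr\Gamma$ to $\Fr\Gamma$. So the unit $M\to RLM$ is invertible on representables. A coproduct of representables in $\cM$ is a filtered colimit of representables, and $R$ preserves filtered colimits. Hence the unit is invertible on such coproducts and their retracts. It is therefore invertible on every cofibrant simplicial object.

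Let $c$ be a cofibrant replacement functor. Since $RLc\cong c$, the functor $Lc$ preserves weak equivalences, and the natural maps $RLc\to\id$ and $LcR\to\id$ are weak equivalences. So $R$ induces an equivalence of localizations. Finally, if $\cD$ is fibrant then so is $R\cD$. Any $Y\to\T\cD$ is then represented by a map $M\to R\cD$ with $M$ cofibrant, and hence by $LM\to\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The surjection $\operatorname{ob}\cD\to B\cD^\un$ lifts $\T$ to a functor $\dCat_\Delta\to\cP^\set$ over $\Set$. Let $g\colon S'\to S$ be a map of sets. The pullback $g^*\cD$ has morphism spaces $\cD(gs,gt)$, and is fibrant if $\cD$ is. The pullback of $(\cC,Q,P)$ consists of the components of $P$ met by $S'$, the full subcategory of $\cC$ on their image, and the restriction of $Q$. This subcategory is closed under $d$, since its objects satisfy $x\simeq dx$. Comparing evaluations shows that $\T$ commutes with these pullbacks.

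This is condition (1) of Lemma \ref{lem:objects}, and Lemma \ref{lem:fixed} gives (2) and (3). So $\T$ is a localization, and by construction it preserves underlying $\infty$-categories. Lemma \ref{lem:W} identifies the inverted functors, and Remark \ref{rem:top} gives the topological case.
\end{proof}

\section{Spectral dagger categories}

We turn to Theorem \ref{thm:stable}. This section sets up the two sides and constructs the comparison functor.

We recall some notions from \cite{CDH}. A \emph{quadratic} functor on a small stable $\infty$-category $\cC$ is a reduced $2$-excisive functor $Q\colon\cC^\op\to\Sp$. Its cross effect $B_Q$ is bilinear, and there is a cofibre sequence
\[
B_Q(x,x)_{hC_2}\longrightarrow Q(x)\longrightarrow\Lambda_Q(x)
\]
in which $Q\to\Lambda_Q$ is the initial map to an exact functor. A \emph{Hermitian functor} is an exact functor $f$ with a map $Q\to f^*Q'$. The pair $(\cC,Q)$ is \emph{Poincar\'e} if $B_Q(x,y)\simeq\hom(x,dy)$ for an equivalence $d\colon\cC^\op\to\cC$. The Poincar\'e $\infty$-categories and the Hermitian functors preserving $d$ form $\Catp$. The space $\Pn(\cC,Q)$ of \emph{Poincar\'e objects} consists of the pairs $(x,q\in\Omega^\infty Q(x))$ for which $q_\sharp\colon x\to dx$ is an equivalence.

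\begin{defn}
A \emph{positivity notion} on a Poincar\'e $\infty$-category is a union of components $P\subset\Pn(\cC,Q)$ whose underlying objects generate $\cC$ under finite limits and colimits. We write $\PCatst$ for the resulting full subcategory of $\cS\downarrow\Pn$.
\end{defn}

We use the following results of \cite{CDH}. Here $\Spf$ denotes finite spectra, $\Fun^{\mathrm q}$ denotes quadratic functors, and $NK=K\wedge K$ is the norm.
\begin{itemize}
\item[(P1)] The cross effect is left adjoint to restricting bilinear functors to the diagonal, and $\Lambda_{f_!Q}\simeq f_!\Lambda_Q$ (Sections 1.1 and 1.4).
\item[(P2)] Sending $Z$ to $K\mapsto\map(NK,Z)^{C_2}$ is an equivalence from genuine $C_2$-spectra to $\Fun^{\mathrm q}(\Spf)$. Under it $B(\bS,\bS)$ is the underlying spectrum and $\Lambda(\bS)$ is the spectrum of geometric fixed points (Section 3.2, for the ring $\bS$).
\item[(P3)] The functor $\Pn$ is corepresented by $(\Spf,Q^\un)$, where $Q^\un$ corepresents $Q\mapsto\Omega^\infty Q(\bS)$ (Section 4.1).
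\item[(P4)] $\Catp$ is cocomplete, with colimits $(\colim\cC_i,\colim f_{i!}Q_i)$ (Section 6.1).
\item[(P5)] The forgetful functor from $\Catp$ to stable $\infty$-categories has a right adjoint $\Hyp(\cA)=(\cA\times\cA^\op,\hom)$, with unit $c\mapsto(c,dc)$. The forgetful functor to the $\infty$-category of all pairs $(\cC,Q)$ and Hermitian functors has a left adjoint $\ell$ (Sections 7.2 and 7.3).
\end{itemize}

On the strict side, we give orthogonal spectra with $C_2$-action the genuine stable model structure. It satisfies the pushout-product and monoid axioms \cite[III.4, III.7, V.1]{MM}. Let $\Gr_S$ be the category of \emph{graphs}: families of orthogonal spectra $X(s,t)$, for $s,t\in S$, with involutive isomorphisms $X(s,t)\cong X(t,s)$. After ordering $S$, a graph consists of a $C_2$-spectrum for each $s$ and a spectrum for each $s<t$. We give $\Gr_S$ the product model structure.

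Right modules over a spectral category $\cD$ with object set $S$ have a projective model structure \cite[Theorem 6.1]{SS03}. Write $y_s=\cD(-,s)$. For modules $M,M'$ let $M\boxtimes M'$ be the $\cD\wedge\cD$-module $(s,t)\mapsto M(s)\wedge M'(t)$, and let $\pp$ denote the corresponding pushout product. A \emph{symmetric module} is a right $\cD\wedge\cD$-module $\beta$ with involutive isomorphisms $\beta(s,t)\cong\beta(t,s)$ exchanging the two actions. An example is $NM=M\boxtimes M$. We call a map of symmetric modules a (trivial) cofibration if it lies in the weakly saturated class generated by the free maps on (trivial) cofibrations of $\Gr_S$. For $\cD=\bS$ these are the usual notions for $C_2$-spectra. The next lemma is a module version of a standard property of the norm \cite[Appendix B]{HHR}.

\begin{lem}\label{lem:squares}
If $j$ is a (trivial) cofibration of $\cD$-modules, then $j\pp j$ is a (trivial) cofibration of symmetric modules.
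\end{lem}
\begin{proof}
For cofibrations $j,k$ the map $(j\pp k)\vee(k\pp j)$ is a cofibration, trivial if $j$ or $k$ is, as one checks on generators. If $j'$ is a retract or pushout of $j$, then $j'\pp j'$ is a retract or pushout of $j\pp j$. For composable $j,k$, the map $kj\pp kj$ is a composite of pushouts of $j\pp j$, of $(j\pp k)\vee(k\pp j)$, and of $k\pp k$. Iterating this filtration handles transfinite composites. So it suffices to treat $j=i\wedge y_s$, where $i$ is a generating (trivial) cofibration of spectra. Then $j\pp j$ is the free map on $i\pp i$, placed at $(s,s)$.

For $i=\bS^{-n}\wedge(S^{k-1}\to D^k)_+$ we have $i\pp i=\bS^{-n\rho}\wedge(S(k\rho)\to D(k\rho))_+$, where $\rho$ is the regular representation. This is a cofibration, which proves the statement for all cofibrations. If $i$ is a trivial cofibration with cofibre $K$, then $i\pp i$ is a cofibration with cofibre $NK$. The underlying spectrum $K\wedge K$ of $NK$ and its geometric fixed points $K$ (see \cite[Appendix B]{HHR}, \cite[Section 2]{ABG}) are both trivial. So $i\pp i$ is a trivial cofibration.
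\end{proof}

\begin{lem}\label{lem:model}
The category $(\dCat_\Sp)_S$ has a model structure whose weak equivalences and fibrations are created in $\Gr_S$. The forgetful functor between the associated $\infty$-categories preserves geometric realizations.
\end{lem}
\begin{proof}
Spectral categories with object set $S$ are the monoids for the product $(X\otimes Y)(r,t)=\bigvee_sX(s,t)\wedge Y(r,s)$. The free dagger category on a graph is $\Fr X=\bigvee_nX^{\otimes n}$, with the dagger reversing words. Colimits of dagger categories are computed on the underlying spectral categories.

Let $\cD\to\cD'$ be a pushout of $\Fr(j)$, where $j$ is a (trivial) cofibration of graphs. The filtration of \cite[proof of Lemma 6.2]{SS00} is preserved by the dagger. Its $n$-th step is a pushout in $\Gr_S$ of the pushout product of $n$ copies of $j$, interleaved with $n+1$ copies of $\cD$. Each component of this map is a wedge indexed by sequences of objects, and the dagger reverses the sequences.

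A summand has the form $Z\wedge h$, where $Z$ is a smash product of spectra $\cD(s,t)$ and $h$ is a pushout product of maps $j(s,t)$. On the diagonal, the summands moved by the dagger give induced $C_2$-maps. In a fixed summand the factors occur in mirror pairs around a middle one. Thus $Z$ is a smash product of norms and at most one $C_2$-spectrum $\cD(s,s)$, and $h$ is a pushout product of squares $j(s,t)\pp j(s,t)$ and at most one $C_2$-map $j(s,s)$. By Lemma \ref{lem:squares}, $h$ is a (trivial) cofibration of $C_2$-spectra.

In particular all these maps are $h$-cofibrations, so the small object argument applies. By the monoid axiom, transfinite composites of pushouts of $\Fr(j)$ for trivial $j$ are weak equivalences. Hence the model structure transfers. If the graph of $\cD$ is cofibrant, then $Z$ is cofibrant and $\cD\to\cD'$ is a cofibration of graphs. The initial object has a cofibrant graph. So the forgetful functor preserves cofibrant objects and cofibrations between them.

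A simplicial object of the $\infty$-category is represented by a projectively cofibrant strict diagram $\cD_\bullet$ \cite[Theorem 7.9.8]{Cisinski}. Realization of graphs is strong monoidal. It therefore lifts to a functor $|-|$ on dagger categories, left adjoint to $\cD\mapsto\cD^{\Delta^\bullet}$. This right adjoint is right Quillen and weakly equivalent to the constant diagram functor, so $|\cD_\bullet|$ represents the colimit. The degeneracies of each $\Delta^k$ are injective, so induction over cells shows that the degeneracies of $\cD_\bullet$ are cofibrations between cofibrant objects. By the previous paragraph the same holds for the underlying graphs. Their level spaces, and the fixed points of these, thus form good simplicial spaces \cite[Appendix A]{Segal}. Hence $|\cD_\bullet|$ is also the homotopy colimit of the graphs.
\end{proof}

Let $\cD$ be fibrant. Let $\Modf(\cD)$ be the stable subcategory generated by the $y_s$ in the localization of the category of cofibrant modules. The spectra $\beta(s,t)=\cD(s,t)$ form a symmetric module, with action $q\mapsto g^\dagger qf$ and symmetry $\dagger$. Using function spectra over $\cD\wedge\cD$, put
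\[
B(M,M')=\map(M\boxtimes M',\beta),\qquad Q_\cD(M)=\map(NM,\beta)^{C_2}.
\]
Then $Q_\cD(y_s)=\cD(s,s)^{C_2}$, so the identity of $s$ defines a form $1_s$ on $y_s$. The expression $f^\dagger f$ in the definition of unitary surjectivity means $f^*1_y$, computed in a fibrant replacement.

\begin{lem}\label{lem:poincare}
The pair $(\Modf(\cD),Q_\cD)$ is a Poincar\'e $\infty$-category, the $(y_s,1_s)$ are Poincar\'e objects, and these data are functorial in fibrant $\cD\in\dCat_\Sp$.
\end{lem}
\begin{proof}
The graph of $\beta$ is fibrant, so $\map(-,\beta)^{C_2}$ sends (trivial) cofibrations to (trivial) fibrations. Let $j\colon M\to M'$ be a (trivial) cofibration of cofibrant modules. Then $Nj$ is a pushout of $(M\boxtimes j)\vee(j\boxtimes M)$ followed by $j\pp j$, so it is a (trivial) cofibration. By Ken Brown's lemma $Q_\cD$ preserves weak equivalences. It is reduced, and its cross effect is the bilinear functor $B$. The cofibration $j\pp j$ gives a fibre sequence
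\begin{equation}\label{eq:fibre}
Q_\cD(M'/M)\longrightarrow Q_\cD(M')\longrightarrow Q_\cD(M)\times_{B(M,M)}B(M,M').
\end{equation}

So far we have only used that $\beta$ is a symmetric module with a fibrant graph. Apply the same reasoning to the homotopy fibre of $\beta\to\map(EC_{2+},\beta)$. Its functor $B$ vanishes, so \eqref{eq:fibre} shows that the fibre of $Q_\cD(M)\to B(M,M)^{hC_2}$ is exact in $M$. Since $B(M,M)^{hC_2}$ is quadratic, so is $Q_\cD$.

We have $B(M,y_s)\simeq\hom(M,y_s)$. By exactness every $B(-,M')$ is representable, by $dM'$ say, and $(1_s)_\sharp\colon y_s\to dy_s$ is an equivalence. Any form satisfies $q_\sharp\simeq d(q_\sharp)\circ\eta$, where $\eta\colon\id\to d^2$ is the canonical map. So $\eta$ is an equivalence on the $y_s$, and hence everywhere.

A dagger functor $F$ gives a left Quillen functor $F_!$ and a map $\beta\to(F\wedge F)^*\beta'$. These induce $Q_\cD\to Q_{\cD'}\circ F_!$, pseudofunctorially in $F$, and localizing yields Hermitian functors. They send $(y_s,1_s)$ to $(y_{Fs},1_{Fs})$. So the comparison $F_!d\to dF_!$ is an equivalence on generators, and hence everywhere.
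\end{proof}

From now on let $\cP=\PCatst$. Taking for $P$ the components of the $(y_s,1_s)$, we obtain a functor $\T$ from fibrant spectral dagger categories to $\cP^\set$. Pullback along maps of sets preserves fibrant objects and weak equivalences. By (L2), including the fibrant objects into $\dCat_\Sp$ therefore becomes an equivalence after inverting the fibrewise weak equivalences. These induce equivalences on $\Modf$ and on the values of $B$ and $Q$ at the generators, so $\T$ inverts them. Hence $\T$ extends to $\T\colon\dCat_\Sp\to\cP^\set$.

\section{Free Poincar\'e categories}

As in the simplicial case, it remains to compare free objects over a fixed set $S$.

Let $(\cE,Q^\un)$ be the coproduct in $\Catp$ of $S$ copies of $(\Spf,Q^\un)$, so that $\cE=\bigoplus_S\Spf$. By (P3), $\cP_S$ is the $\infty$-category of Poincar\'e functors $x\colon(\cE,Q^\un)\to(\cC,Q)$ whose image generates $\cC$. We write $(x_s,1_s)$ for the corresponding Poincar\'e objects. Define
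\[
U\colon\cP_S\longrightarrow\cG:=\Fun^{\mathrm q}(\cE),\qquad U(\cC,Q,x)=x^*Q.
\]
A quadratic functor on a direct sum consists of a quadratic functor on each summand and a bilinear functor on each pair of distinct summands. So by (P2) the model category $\Gr_S$ presents $\cG$. Evaluating $Q_\cD$ on the modules $\bigvee_sK_s\wedge y_s$ shows that $U\T\cD$ is naturally the underlying graph of $\cD$.

We need one non-Hermitian fact. Stable $\infty$-categories with a generating family $(x_s)_{s\in S}$ are equivalent to spectrally enriched $\infty$-categories with object set $S$; this is the case $\mathcal{V}=\Sp$ of \cite{RZ}. The latter are algebras over an operad \cite{GH}. Consequently the spectra $\hom(x_s,x_t)$ commute with sifted colimits, and the free object on a family of spectra $X(s,t)$ has mapping spectra $\bigoplus_nX^{\otimes n}$.

\begin{lem}\label{lem:U}
The functor $U$ is conservative and preserves sifted colimits.
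\end{lem}
\begin{proof}
The spectra $B_Q(x_s,x_t)\simeq\hom(x_s,x_t)$ and $\Lambda_Q(x_s)$ depend only on $x^*Q$. As functors on $\cG$ they preserve colimits and jointly detect equivalences. A morphism of $\cP_S$ that is an equivalence on all of them is an equivalence of stable $\infty$-categories. By exactness it is also an equivalence on $B$ and on $\Lambda$, and hence on $Q$.

Sifted colimits in $\cP_S$ exist and are given by (P4). We have just recalled that $\hom(x_s,x_t)$ preserves them. By (P1) the linear part of the colimit is $\colim f_{i!}\Lambda_{Q_i}$. Its value at $x_s$ is $\colim\Lambda_{Q_i}(x_s)$ by the proof of Lemma \ref{lem:presheaves}, applied to exact presheaves of spectra. The generating families are now the shifts of $M_j=\Map_I(i,j)\otimes\hom_{\cC_j}(-,x_t)$.
\end{proof}

\begin{lem}\label{lem:L}
The functor $U$ has a left adjoint $L$. If $LX=(\cC,Q,x)$, then:
\begin{enumerate}
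\item the maps $B_X(s,t)\to B_Q(x_s,x_t)\simeq\hom(x_s,x_t)$ exhibit $\cC$ as the free stable $\infty$-category on the spectra $B_X(s,t)$;
\item the map $x_!\Lambda_{Q^\un\oplus X}\to\Lambda_Q$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
Define $LX$ as the pushout in $\Catp$ of
\[
(\cE,Q^\un)\longleftarrow\ell(\cE,0)\longrightarrow\ell(\cE,X).
\]
A Poincar\'e functor $LX\to(\cC',Q')$ is then a Poincar\'e functor $x'\colon(\cE,Q^\un)\to(\cC',Q')$ together with a map $X\to x'^*Q'$. The stable subcategory of $LX$ generated by the $x_s$ is closed under $d$. The universal property gives a section of its inclusion, so it is all of $LX$. Thus $LX\in\cP_S$, and $L$ is left adjoint to $U$.

For (1), take $(\cC',Q')=\Hyp(\cA)$. By (P5), an exact functor $\cC\to\cA$ is an exact functor $z\colon\cE\to\cA$ with a map from $X$ to $e\mapsto\hom(ze,zde)$. By (P1) the latter is a map of bilinear functors $B_X\to\hom(z-,zd-)$. This is the same as a family of maps $B_X(s,t)\to\hom(z_s,z_t)$.

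For (2), let $M\colon\cC^\op\to\Sp$ be exact. Adding $M$ to $Q$ does not change the cross effect, so the projection $(\cC,Q\oplus M)\to(\cC,Q)$ is a morphism of $\Catp$. Its space of sections is $\Map(Q,M)$. By the universal property, restriction identifies this space with $\Map(Q^\un\oplus X,x^*M)$. Hence $\Map(\Lambda_Q,M)\simeq\Map(x_!\Lambda_{Q^\un\oplus X},M)$ for all exact $M$.
\end{proof}

\begin{lem}\label{lem:stablefree}
For a cofibrant graph $X$, the canonical map $LX\to\T\Fr X$ is an equivalence.
\end{lem}
\begin{proof}
By Lemma \ref{lem:U} we may check this after applying $U$, and $UL$ preserves sifted colimits. So does $X\mapsto\bigvee_nX^{\otimes n}$. Indeed, as in Lemma \ref{lem:model} it is built from wedges, induction, smash products and norms, and the norm preserves sifted colimits because its underlying spectrum and geometric fixed points do. It therefore suffices to treat finite wedges of objects that generate $\cG$ under colimits.

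Let $\Gamma$ be a marked graph without unitary edges, with a degree $|e|\geq0$ attached to each edge. Let $X$ be the wedge of the following graphs: for each plain edge $a\colon s\to t$, two copies of $\bS^{-|a|}$, placed at $(s,t)$ and $(t,s)$ and exchanged by the involution; and for each self-adjoint loop $b$ at $t$, a copy of $N\bS^{-|b|}=\bS^{-|b|\rho}$ at $(t,t)$. These $X$ are closed under finite wedges and generate $\cG$.

Extend the degree additively to words, with $|a^\dagger|=|a|$. By Lemma \ref{lem:L}(1), the mapping spectrum from $x_s$ to $x_t$ in $LX$ is the sum of the $\bS^{-|w|}$ over all words $w\in\Fr\Gamma(s,t)$. The same holds for $\Fr X(s,t)$, and the comparison respects generators and composition. So it is an equivalence of the underlying stable $\infty$-categories, and hence on $B$.

It remains to compare linear parts. Let $m$ range over the identities $\id_t$, which have degree $0$, and the self-adjoint loops at $t$, for all $t\in S$. Each $m$ gives a form $q_m$ on $\bS^{-|m|}\otimes x_t$. For exact $M$, a map $Q^\un\oplus X\to x^*M$ is the same as a point of $\Omega^\infty M(\bS^{-|m|}\otimes x_t)$ for each $m$, by (P2) and (P3). The plain edges contribute nothing, because $B_M=0$. So Lemma \ref{lem:L}(2) says that the linear part of $LX$ is free on the classes of the $q_m$. Its value at $x_s$ is therefore a sum of spheres, with basis the classes of the forms
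\[
w^*q_m\quad\text{on}\quad\bS^{-|w|-|m|}\otimes x_s,\qquad w\in\Fr\Gamma(s,t).
\]

On the other side, Lemma \ref{lem:words} shows that the $C_2$-spectrum $\Fr X(s,s)$ is the wedge of an induced spectrum and of one copy of $N\bS^{-|w|-|m|}$ for each self-adjoint word $w^\dagger mw$. By the definition of $Q_\cD$, the inclusion of this summand is the form $w^*q_m$. Induced spectra have trivial linear part. The quadratic functor corresponding to $N\bS^{-k}$ corepresents forms on $\bS^{-k}$, so its linear part is $\hom(-,\bS^{-k})$, generated by the tautological form. Hence the linear part of $\T\Fr X$ at $y_s$ also has the classes of the $w^*q_m$ as a basis. The comparison takes the first basis to the second, so it is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $\cD_S$ be the $\infty$-category presented by Lemma \ref{lem:model}. Then $\T_S\colon\cD_S\to\cP_S$ is a functor over $\cG$. By Lemmas \ref{lem:model}, \ref{lem:U} and \ref{lem:L}, both functors to $\cG$ are conservative right adjoints that preserve geometric realizations. By Lemma \ref{lem:stablefree}, $\T_S$ commutes with their left adjoints. Under these hypotheses $\T_S$ is an equivalence, by the Barr--Beck--Lurie theorem \cite[Corollary 4.7.3.16]{HA}. This is condition (2) of Lemma \ref{lem:objects}. Condition (3) holds because, in a model category, every morphism into a fibrant object is represented by a map from a cofibrant one.

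The pullback of $(\cC,Q,x)\in\cP_S$ along $g\colon S'\to S$ is the stable subcategory generated by the $x_{g(s)}$, with the restriction of $Q$. Since $U$ is conservative, comparing graphs shows that $\T$ commutes with pullback. This is condition (1). So $\T\colon\dCat_\Sp\to\PCatst$ is a localization.

If $\T F$ is an equivalence, then $F$ is genuinely fully faithful, as one sees by restricting $Q$ to the generators. Conversely, if $F$ is genuinely fully faithful, then $\T F$ is the inclusion of a full Poincar\'e subcategory. It is then an equivalence exactly if every $(y_t,1_t)$ in the target is equivalent to some $(y_{Fs},1_{Fs})$. This is unitary surjectivity.
\end{proof}

\section{Applications to flagged dagger categories and Morita theory}

By the last clause of Lemma \ref{lem:objects}, every localization of $\PCat_\infty$ or $\PCatst$ is again presented by strict dagger categories. We begin with the localizations that forget part of a triple $(\cC,Q,P)$.

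\begin{cor}\label{cor:three}
Each of the following is the localization of $\dCat_\Delta$ at the indicated dagger functors $F\colon\cD\to\cD'$.
\begin{enumerate}
\item Flagged dagger $\infty$-categories. Here both $\cD\to\cD'$ and $\cD^\un\to\cD'^{\,\un}$ are required to be Dwyer--Kan equivalences.
\item Categories with forms and a positivity notion. Here $F$ is required to be a weak equivalence on all $\cD(x,y)$ and $\cD^\sa(x)$, and each $y\in\cD'$ must receive a homotopy equivalence $f\colon Fx\to y$ with $f^\dagger f=\id$ in $\pi_0\cD'^{\,\sa}(Fx)$.
\item Dagger $\infty$-categories. The conditions are those of (2), with $\cD^\sa(x)$ replaced by $\cD(x,x)^{hC_2}$, and likewise for $\cD'$.
\end{enumerate}
\end{cor}
\begin{proof}
These are full subcategories of $\PCat_\infty$ (Example \ref{ex:special}), and each is reflective. The reflection replaces $Q$ by $\Sym$ in case (1), replaces $P$ by its image in $\Pn(\cC,Q)$ in case (2), and does the first and then the second in case (3). By Lemma \ref{lem:objects}, the composite of $\T$ with each reflection is a localization. The inverted functors are found as in Lemma \ref{lem:W}, using the description of $\pi_0\Pn$ that follows Definition \ref{defn:pos}.
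\end{proof}

Part (3) is Akasaka's theorem in the language of localizations. Part (1) shows that every flagged dagger $\infty$-category is modelled by a topological dagger category whose groupoid of strict unitaries has the prescribed classifying space $P$.

\begin{ex}
For the pairs $(H,J)$ of the first section, $\cC$ is a point and $Q$ is the space of invertible self-adjoint operators. Its components are the signatures $(p,q)$ with $p+q=\infty$. In the setting of part (2), the whole dagger category corresponds to the positivity notion consisting of all signatures, and the Hilbert spaces correspond to $\{(\infty,0)\}$. For finite-dimensional Hilbert spaces and all linear maps, $\T$ gives the triple $(*,*,\coprod_nBU(n))$.
\end{ex}

In the stable setting one can forget the positivity notion entirely, because hyperbolic forms supply enough Poincar\'e objects.

\begin{proof}[Proof of Theorem \ref{thm:morita}]
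A quadratic functor on $\cC$ extends uniquely to the idempotent completion $\cC^\natural$. This defines a left adjoint to the inclusion of the idempotent complete Poincar\'e $\infty$-categories into $\Catp$. Consider the functor $(\cC,Q,P)\mapsto(\cC^\natural,Q)$ on $\PCatst$.

For idempotent complete $(\cC',Q')$, let $\cC'_0$ be the stable subcategory generated by all Poincar\'e objects, with the positivity notion $\Pn(\cC',Q')$. Every Poincar\'e functor $\cC\to\cC'$ lands in $\cC'_0$, since $P$ generates $\cC$, and it automatically preserves positivity. So $\cC'\mapsto\cC'_0$ is a right adjoint. Each $c\in\cC'$ is a retract of $c\oplus dc$, which carries the hyperbolic Poincar\'e form. Hence the counit $(\cC'_0)^\natural\to\cC'$ is an equivalence, and our functor is a localization.

By Lemma \ref{lem:objects}, so is its composite with $\T$. This composite inverts $F$ exactly if $F$ induces an equivalence on perfect modules and on their quadratic functors. The first condition says that $F$ is a Morita equivalence. Given the first, the second can be checked on the generators, where it says that $F$ is genuinely fully faithful.
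\end{proof}

\begin{cor}
Orthogonal ring spectra with anti-involution, up to genuine $C_2$-equivalence, form the same $\infty$-category as Poincar\'e $\infty$-categories with a chosen generating Poincar\'e object. Every idempotent complete Poincar\'e $\infty$-category that is generated by one object as a thick subcategory consists of the perfect modules over such a ring spectrum.
\end{cor}
\begin{proof}
The first statement is the equivalence $\cD_S\simeq\cP_S$ for a one-element set $S$. For the second, let $c$ be a thick generator and apply the first statement to the stable subcategory generated by the hyperbolic object $c\oplus dc$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SS} L.~Stehouwer and J.~Steinebrunner. Dagger categories via anti-involutions and positivity. arXiv:2304.02928.

\bibitem{FHJ} G.~Ferrer, B.~Hungar, T.~Johnson-Freyd, C.~Krulewski, L.~M\"uller, Nivedita, D.~Penneys, D.~Reutter, C.~Scheimbauer, L.~Stehouwer and C.~Vuppulury. Dagger $n$-categories. arXiv:2403.01651.

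\bibitem{Aka1} K.~Akasaka. Models for dagger $(\infty,1)$-categories I: Dagger simplicial sets and unitary cores. arXiv:2608.29730.

\bibitem{Aka2} K.~Akasaka. Models for dagger $(\infty,1)$-categories II: Dagger complete Segal spaces and the Joyal--Tierney equivalence. arXiv:2609.06935.

\bibitem{Aka3} K.~Akasaka. Models for dagger $(\infty,1)$-categories III: Univalent flagged dagger $(\infty,1)$-categories and unitarily complete dagger Segal anima. arXiv:2610.17311.

\bibitem{Kuiper} N.~Kuiper. The homotopy type of the unitary group of Hilbert space. \emph{Topology} 3, 1965.

\bibitem{CDH} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle. Hermitian K-theory for stable $\infty$-categories I: Foundations. \emph{Selecta Math.} 29, 2023. arXiv:2009.07223.

\bibitem{HSV1} H.~Heine, M.~Spitzweck and P.~Verdugo. Real K-theory for Waldhausen infinity categories with genuine duality. arXiv:1911.11682.

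\bibitem{HSV2} H.~Heine, M.~Spitzweck and P.~Verdugo. An equivalence between two frameworks for real algebraic K-theory. arXiv:2410.07846.

\bibitem{Schlichting} M.~Schlichting. Higher K-theory of forms I. From rings to exact categories. \emph{J. Inst. Math. Jussieu} 20, 2021.

\bibitem{Aka4} K.~Akasaka. Higher dagger category theory I: Limits and colimits of dagger $(\infty,n)$-categories. arXiv:2612.39976.

\bibitem{DMPR} E.~Dotto, K.~Moi, I.~Patchkoria and S.~P.~Reeh. Real topological Hochschild homology. \emph{J. Eur. Math. Soc.} 23, 2021. arXiv:1711.10226.

\bibitem{Haugseng} R.~Haugseng. Rectification of enriched $\infty$-categories. \emph{Algebr. Geom. Topol.} 15, 2015.

\bibitem{Badzioch} B.~Badzioch. Algebraic theories in homotopy theory. \emph{Ann. of Math.} 155, 2002.

\bibitem{Bergner} J.~Bergner. Rigidification of algebras over multi-sorted theories. \emph{Algebr. Geom. Topol.} 6, 2006.

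\bibitem{Elmendorf} A.~Elmendorf. Systems of fixed point sets. \emph{Trans. Amer. Math. Soc.} 277, 1983.

\bibitem{BGT} A.~Blumberg, D.~Gepner and G.~Tabuada. A universal characterization of higher algebraic K-theory. \emph{Geom. Topol.} 17, 2013.

\bibitem{HA} J.~Lurie. \emph{Higher Algebra}. Version of September 2017.

\bibitem{BdB} P.~Boavida de Brito. Segal objects and the Grothendieck construction. \emph{Contemp. Math.} 708, 2018.

\bibitem{Hinich} V.~Hinich. Dwyer--Kan localization revisited. \emph{Homology Homotopy Appl.} 18, 2016.

\bibitem{MG} A.~Mazel-Gee. The universality of the Rezk nerve. \emph{Algebr. Geom. Topol.} 19, 2019.

\bibitem{GH} D.~Gepner and R.~Haugseng. Enriched $\infty$-categories via non-symmetric $\infty$-operads. \emph{Adv. Math.} 279, 2015.

\bibitem{HTT} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.

\bibitem{MM} M.~Mandell and J.~P.~May. Equivariant orthogonal spectra and $S$-modules. \emph{Mem. Amer. Math. Soc.} 159, 2002.

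\bibitem{SS03} S.~Schwede and B.~Shipley. Equivalences of monoidal model categories. \emph{Algebr. Geom. Topol.} 3, 2003.

\bibitem{HHR} M.~Hill, M.~Hopkins and D.~Ravenel. On the nonexistence of elements of Kervaire invariant one. \emph{Ann. of Math.} 184, 2016.

\bibitem{ABG} V.~Angeltveit, A.~Blumberg, T.~Gerhardt, M.~Hill, T.~Lawson and M.~Mandell. Topological cyclic homology via the norm. \emph{Doc. Math.} 23, 2018.

\bibitem{SS00} S.~Schwede and B.~Shipley. Algebras and modules in monoidal model categories. \emph{Proc. London Math. Soc.} 80, 2000.

\bibitem{Cisinski} D.-C.~Cisinski. \emph{Higher Categories and Homotopical Algebra}. Cambridge University Press, 2019.

\bibitem{Segal} G.~Segal. Categories and cohomology theories. \emph{Topology} 13, 1974.

\bibitem{RZ} D.~Reutter and M.~Zetto. Enriched $\infty$-categories as marked module categories. arXiv:2501.07697.

\end{thebibliography}

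\end{document}
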